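\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\calP}{\mathcal P}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calL}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp-interface limits with nonlinear dissipation]
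{Sharp-interface limits for Allen--Cahn equations\\ with nonlinear and rate-independent dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the sharp-interface limit of the doubly nonlinear Allen--Cahn equation, in every dimension and past singularities. The mobility is an arbitrary continuous nondecreasing function vanishing at the origin, so that irreversibility, dry friction and power laws are included. For a fixed mobility the interface obeys an explicit nonlinear kinetic relation. We then let the viscosity vanish together with the interface width, at an arbitrary relative rate. The limit is a rate-independent motion of sets that is locally stable and never jumps across a strictly stable barrier. These two properties imply a comparison principle for loads that are merely continuous in space and time. Consequently, for all but countably many members of any strictly increasing family of stable data, the limit is unique and the whole family of phase fields converges. It depends neither on the form of the viscosity nor on the relative rate of the two limits.
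\end{abstract}

\maketitle

\section{\bf Introduction}

We study on the flat torus $\T=\R^n/\mathbb Z^n$, $n\ge2$, the doubly nonlinear phase-field equation
\begin{equation}\label{intro-eq}
\partial\psi_\eps(\eps u_t)-\eps\Delta u+\tfrac1\eps W'(u)\ni f\qquad\text{in }\T\times(0,T).
\end{equation}
Here $W$ is a double-well potential with wells at $\pm1$, $\eps$ is the width of the transition layer, $f$ is an external load, and $\psi_\eps$ is a convex dissipation potential. The classical Allen--Cahn equation corresponds to $\psi_\eps(s)=s^2/2$. Models of solids call for other choices, such as
\begin{equation}\label{intro-ex}
\tfrac12s^2+I_{[0,\infty)}(s),\qquad r|s|+\tfrac\delta2s^2,\qquad \tfrac1p|s|^p\quad(p>1).
\end{equation}
The first describes an irreversible phase change \cite{BFL,AE,AKN}. The second adds dry friction, which produces hysteresis that persists under slow loading \cite{TSP}. For fixed $\eps$ such equations are well studied, see e.g.\ \cite{CV,SSS}. Our concern is the motion of interfaces that they approximate.

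For quadratic $\psi_\eps$ the answer is forced mean curvature flow, both before and after singularities \cite{Chen,ESS,BSS,Ilm1,BS}. In the rate-independent case, sharp-interface limits are available for \emph{energetic} solutions, by evolutionary $\Gamma$-convergence \cite{MRSt,Tho}. Energetic solutions are globally stable and therefore jump across energy barriers. Solutions obtained by vanishing viscosity \cite{EM,MRS} are only locally stable; in one dimension they obey a delay rule \cite{RS}. Local stability is not preserved by $\Gamma$-convergence, so that the method of \cite{MRSt} does not apply to them. Order arguments have been used for graphs moving with dry friction \cite{CDS} and for rate-independent droplets \cite{FKP}. In the latter work, solutions under piecewise monotone loading are defined through obstacle problems. To our knowledge, the limit of \eqref{intro-eq} has been identified neither for general $\psi_\eps$ nor in the vanishing-viscosity regime.

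We settle both questions for well-prepared initial data. Put
\[
\gamma=\sqrt{2W},\qquad \sigma=\int_{-1}^1\gamma(u)\dd u,\qquad F=\frac{2f}\sigma ,
\]
and let $V$ and $H$ be the outer normal velocity and the mean curvature of the phase $\{u\approx1\}$. Our results concern three points.
\begin{description}
\item[\textbf{The kinetic relation}] If $\psi_\eps=\psi$ is fixed, the interface moves by
\begin{equation}\label{intro-kin}
\frac1\sigma\int_{-1}^1\partial\psi\big(V\gamma(u)\big)\dd u\ni F-H .
\end{equation}
For the potentials in \eqref{intro-ex} this reads
\[
V=(F-H)^+,\qquad \delta V+\tfrac{2r}{\sigma}\sign V\ni F-H,\qquad c_p|V|^{p-2}V=F-H,
\]
where $c_p=\sigma^{-1}\int_{-1}^1\gamma^{p-1}\dd u$.

\item[\textbf{The rate-independent limit}] Suppose, for instance, that $\psi_\eps(s)=r|s|+\delta_\eps s^2/2$ with $\delta_\eps\to0$ at any rate. Then the limit is a motion of sets, formulated in the original time variable, with two properties. At each time $|F-H|\le2r/\sigma$ in the viscosity sense. Moreover, a phase never abandons a set that is strictly stable against shrinking. The second property determines when jumps occur and where they end. This result and the previous one form Theorem~\ref{thm:main}.

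\item[\textbf{Comparison and uniqueness}] Both limit problems satisfy a comparison principle (Proposition~\ref{prop:comp}). It needs no monotonicity of the load and no regularity beyond continuity. It yields uniqueness of the limit, and convergence without passing to subsequences, for all but countably many members of any strictly increasing family of data (Theorem~\ref{thm:generic}). Exceptional data do occur.
\end{description}

We follow the barrier method of \cite{ESS,BSS,BS}. In particular, the use of the distance from a nonsmooth set goes back to \cite{ESS}. Two features of \eqref{intro-eq} need care. First, $\partial\psi$ may jump or be infinite at the origin, so the barriers must have a time derivative of controlled sign, even in their exponentially small tails. Second, in the rate-independent regime the limit sets jump, and a comparison based on a first touching point is no longer possible. We replace it by an argument in which each of the two solutions serves in turn as a static barrier for the other. The method is entirely based on order: we do not prove convergence of the energies, or an energy balance for the limit.

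\underline{Section~\ref{s:2}} contains the assumptions, the properties of the kinetic relation, and the correctors. In \underline{Section~\ref{s:3}} we derive pointwise estimates for the phase fields, whose existence is shown in \underline{Section~\ref{s:4}}. The limit problems are defined in \underline{Section~\ref{s:5}}, where we also state the main theorems and their consequences. These are proved in \underline{Section~\ref{s:6}}. The \underline{Appendix} lists the facts on viscosity solutions that we use.

\begin{notation}
We set $Q=\T\times[0,T)$. For $S\subset Q$ we write $S(t)$ for its time slices, and $S^c$ is the complement of $S$ in $Q$ or in $\T$, according to the context. For a smooth function $\varphi$ with $\nabla\varphi\ne0$,
\[
V_\varphi=\frac{\varphi_t}{|\nabla\varphi|},\qquad H_\varphi=-\operatorname{div}\frac{\nabla\varphi}{|\nabla\varphi|}
\]
are the outer normal velocity and the mean curvature of $\{\varphi>0\}$. A ball of radius $R$ thus has curvature $(n-1)/R$. The parameter $\eps$ runs through a null sequence. The symbols $o(1)$ and $O(\eps)$ refer to $\eps\to0$ and are uniform in space and time.
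\end{notation}

\section{\bf Preliminaries and properties of the kinetic relation}\label{s:2}

\subsection{Setup}

\begin{assumption}[The potential]\label{ass:W}
$W\in C^2(\R)$ satisfies $W(\pm1)=W'(\pm1)=0$, $W>0$ in $(-1,1)$, and $\mu:=\min\{W''(-1),W''(1)\}>0$.
\end{assumption}

Let $q$ solve $q'=\gamma(q)$, $q(0)=0$. Then $q\in C^3(\R)$ and $q''=W'(q)$. Moreover $|q''|\le cq'$ and $q'\le c(1-|q|)$ for some $c>0$, and $q(z)-\sign z$ decays exponentially as $|z|\to\infty$.

We call \emph{mobility} a continuous nondecreasing function $\beta:\R\to\R$ with $\beta(0)=0$. With $\beta_\eps=(\partial\psi_\eps)^{-1}$, equation \eqref{intro-eq} becomes
\begin{equation}\label{eq}
\eps u_t=\beta_\eps(\calN_\eps u),\qquad \calN_\eps u:=\eps\Delta u-\tfrac1\eps W'(u)+f .
\end{equation}

\begin{assumption}[The dissipation]\label{ass:beta}
The $\beta_\eps$ are mobilities, and one of the following holds.
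\begin{itemize}
\item[(K)] \emph{Kinetic regime}: $\beta_\eps=\beta$ does not depend on $\eps$.
\item[(R)] \emph{Rate-independent regime}: there are $r_+\in[0,\infty)$ and $r_-\in[0,\infty]$ such that $\beta_\eps(w)=0$ for $-r_-\le w\le r_+$, and $|\beta_\eps(w)|\to\infty$ for every other $w$. We then set $\kappa_\pm=2r_\pm/\sigma$.
\end{itemize}
\end{assumption}

In (R), the choice $r_-=\infty$ gives an irreversible process, while $r_\pm=0$ includes the classical Allen--Cahn equation under slow loading.

\begin{assumption}[The data]\label{ass:data}
$f\in C(\T\times[0,T])$, and $E\subset\T$ is open. The initial data $u_\eps^0$ are Lipschitz continuous and satisfy $|u_\eps^0|\le1+C_0\eps$. On each compact subset of $E$ we have $u^0_\eps=1+O(\eps)$, and on each compact subset of $\T\setminus\overline E$ we have $u_\eps^0=-1+O(\eps)$.
\end{assumption}

An example is $u_\eps^0=q(d_E/\eps)$, where $d_E=\dist(\cdot,E^c)-\dist(\cdot,E)$. These three assumptions are in force throughout. By $u_\eps\in C(Q)$ we denote \emph{any} viscosity solution of \eqref{eq} with $u_\eps(\cdot,0)=u_\eps^0$; uniqueness is not needed.

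\begin{remark}[Reflection]\label{rmk:refl}
The function $-u_\eps$ solves \eqref{eq} with $W(-\,\cdot)$, $-f$ and $-\beta_\eps(-\,\cdot)$ in place of $W$, $f$ and $\beta_\eps$. This exchanges the two phases, as well as $r_+$ and $r_-$. The finiteness of $r_+$ is not used in Section~\ref{s:3} or in the proof of Theorem~\ref{thm:main}, so there it suffices to treat one phase.
\end{remark}

\subsection{The kinetic relation}
Given a mobility $\beta$, we give a meaning to \eqref{intro-kin} by setting
\begin{equation}\label{def-Phi}
\begin{gathered}
\alpha(s)=\inf\{w\in\R:\beta(w)\ge s\}\in[-\infty,\infty],\\
A(V)=\frac1\sigma\int_{-1}^1\alpha\big(V\gamma(u)\big)\dd u,\qquad
\Phi(y)=\sup\{V\in\R:A(V)<y\}.
\end{gathered}
\end{equation}
The integrand has one sign, so $A(V)\in[-\infty,\infty]$ is well defined. Relation \eqref{intro-kin} then stands for $V=\Phi(F-H)$.

\begin{lemma}\label{l:Phi}
\begin{enumerate}
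\item $\Phi$ is a mobility. It is Lipschitz continuous if $\beta$ is.
\item If $V<\Phi(y)$, there is $b\in C([-1,1])$ with
\[
\int_{-1}^1b\dd u<\sigma y\qquad\text{and}\qquad\beta(b(u))\ge V\gamma(u)\quad\text{for all }u\in(-1,1).
\]
\item The reflection of Remark~\ref{rmk:refl} replaces $\Phi$ by $-\Phi(-\,\cdot)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\beta(w)\ge s$ if and only if $w\ge\alpha(s)$. Hence $\alpha$ is nondecreasing, has the strict sign of $s$ for $s\ne0$, and tends to $\pm\infty$ as $s\to\pm\infty$. Since $\beta(\alpha(s))=s$ whenever $\alpha(s)$ is finite, $\alpha$ takes no finite value twice. All these properties pass to $A$. Therefore $\Phi$ is finite and nondecreasing, $\Phi(0)=0$, and
\begin{equation}\label{Phi-A}
V<\Phi(y)\ \Rightarrow\ A(V)<y,\qquad V>\Phi(y)\ \Rightarrow\ A(V)>y .
\end{equation}
This gives the continuity of $\Phi$. If $\beta$ is $L$-Lipschitz, then $\alpha(s')\ge\alpha(s)+(s'-s)/L$ for $s<s'$. The same inequality holds for $A$, and $\Phi$ is $L$-Lipschitz by \eqref{Phi-A}.

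For (2), let $\alpha^*(s)=\alpha(s+)$ and choose $V<V'<\Phi(y)$. On $(-1,1)$ the function $\alpha^*(V\gamma)$ is upper semicontinuous and lies between $\alpha(V\gamma)$ and $\alpha(V'\gamma)$. It is bounded above. This is clear for $V<0$; for $V\ge0$ it holds because $A(V')<\infty$ forces $\alpha<\infty$ on $[0,V'\max\gamma)$. Hence it is the decreasing limit of functions $b_k\in C([-1,1])$. By monotone convergence, $b=b_k$ has the required properties for large $k$.

Finally, reflection replaces $\alpha(s)$ by $-\alpha^*(-s)$. The corresponding function $\widetilde A$ satisfies $-A(V')\le\widetilde A(-V)\le-A(V)$ for all $V<V'$, and (3) follows from \eqref{Phi-A}.
\end{proof}

\subsection{Correctors and distance functions}
Let $\calL p=p''-W''(q)p$. Two features of the next lemma matter. The limit $-C$ of the corrector may be arbitrarily negative, and its derivative is dominated by $q'$.

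\begin{lemma}\label{l:corr}
Let $b\in C([-1,1])$ satisfy $\int_{-1}^1b\dd u<0$, and let $C\mu>\|b\|_\infty$. Then there are $p\in C^2(\R)$ and $c>0$ with
\begin{equation}\label{corr}
\calL p\ge b(q),\qquad |p+C|+|p'|+|p''|\le c\,q'\qquad\text{on }\R .
\end{equation}
\end{lemma}

We call $p$ a \emph{corrector for $b$ with constant $C$}.

\begin{proof}
Near $\pm1$ we have $CW''-b>0$. Add to $b$ a positive continuous function that equals $CW''-b$ close to $\pm1$ and has integral $-\int b\dd u$. We obtain a continuous $g\ge b$ with $\int_{-1}^1g\dd u=0$ and $g=CW''$ near $\pm1$. Since $W'(\pm1)=0$, the function $G(u)=\int_{-1}^u(g-CW'')$ has compact support in $(-1,1)$. Let $k'=G(q)/(q')^2$ and $p=-C+kq'$. From $\calL q'=0$ we get
\[
\calL p=CW''(q)+\frac{(k'(q')^2)'}{q'}=CW''(q)+G'(q)=g(q).
\]
The bounds hold because $k'$ has compact support and $|q''|+|q'''|\le cq'$.
\end{proof}

\begin{definition}\label{def:H}
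Let $g\in C(\T)$. A closed set $K\subset\T$ \emph{has curvature at most $g$}, written $H_K\le g$, if $H_\varphi(x)\le g(x)$ whenever $x\in K$ and $\varphi$ is smooth with $\varphi(x)=0$, $\nabla\varphi(x)\neq0$, and $\varphi\ge0$ on $K$ near $x$. The condition $H_K\le+\infty$ is void.
\end{definition}

\begin{lemma}\label{l:dist}
Let $K\ne\emptyset$ be closed with $H_K\le g$, and let $h\in C(\T)$ with $h>g$. Then $\varrho=\dist(\cdot,K)$ satisfies $\Delta\varrho\le h$ in the sense of distributions on $\{0<\varrho<4\eta\}$, for all small $\eta>0$.
\end{lemma}

\begin{proof}
We lift to $\R^n$ and choose $\eta$ so that $g(y)\le h(x)$ for $|x-y|\le4\eta$. Let a smooth $\phi$ touch $\varrho$ from below at a point $x$ with $0<\varrho(x)<4\eta$, and let $y\in K$ be nearest to $x$. Then $\phi$ also touches $|\cdot-y|$ from below at $x$. Hence $\nabla\phi(x)=\nu:=(x-y)/|x-y|$ and $\phi_{\nu\nu}(x)\le0$. The function $\varphi=\varrho(x)-\phi(\cdot+x-y)$ vanishes at $y$ and is nonnegative on $K$ near $y$. Thus
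\[
\Delta\phi(x)\le\Delta\phi(x)-\phi_{\nu\nu}(x)=H_\varphi(y)\le g(y)\le h(x).
\]
Since $\varrho$ is locally semiconcave off $K$, the claim follows from (A4) in the Appendix.
\end{proof}

\section{\bf A priori estimates for the phase fields}\label{s:3}

All estimates come from the following consequence of (A1). Let $Z$ be $\T\times[t_1,t_2]$, or $\overline B\times[t_1,t_2]$ for a ball $B$, and let $\partial_pZ$ be its parabolic boundary. If $v$ is $C^2$ in $x$ and $C^1$ in $t$, then
\begin{equation}\label{contact}
v<u_\eps\text{ on }\partial_pZ,\quad \eps v_t<\beta_\eps(\calN_\eps v)\text{ in }Z\qquad\Longrightarrow\qquad v<u_\eps\text{ in }Z .
\end{equation}
Indeed, the strict differential inequality excludes a first point of contact.

\begin{lemma}\label{l:bound}
There is $C_1$ such that $|u_\eps|\le1+C_1\eps$ in $Q$ for all small $\eps$.
\end{lemma}

\begin{proof}
Let $v=-1-(C+t)\eps$ with $C>C_0$ and $C\mu>\|f\|_\infty$. For small $\eps$ we have $\calN_\eps v>0>v_t$, so \eqref{contact} applies. The upper bound follows by reflection.
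\end{proof}

We say that a set $S\subset Q$ is \emph{filled} if there is $C$ such that $u_\eps\ge1-C\eps$ on $S$ for all small $\eps$. We define
\begin{equation}\label{def-P}
\calP=\big(E\times\{0\}\big)\cup\{(x,t)\in Q:\ t>0\text{ and }(x,t)\text{ has a filled neighborhood}\}.
\end{equation}
The set $\calM$ is defined in the same way, with $-u_\eps$ and $\T\setminus\overline E$ in place of $u_\eps$ and $E$. The two sets are disjoint. For every $s\in[0,T)$, each compact subset of $\calP(s)\times\{s\}$ is filled.

Our barriers have the form
\begin{equation}\label{ansatz}
v(x,t)=q\Big(\frac{d(x,t)}\eps\Big)+\eps\,p\Big(\frac{d(x,t)}\eps,x\Big)-\eps^2t .
\end{equation}
Here $p(z,x)=(1-\lambda(x))p_0(z)+\lambda(x)p_1(z)$, where $\lambda$ is smooth with values in $[0,1]$ and $p_0,p_1$ are correctors with the same constant $C$. None of $d,\lambda,p_0,p_1$ depends on $\eps$. Below, $q$ and $p$ are evaluated at $z=d/\eps$. By \eqref{corr} and the properties of $q$, for small $\eps$ and every fixed $\eta>0$,
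\begin{equation}\label{v-values}
v\le1-C\eps,\qquad v=\sign d-C\eps+o(\eps)\quad\text{on }\{|d|\ge\eta\},
\end{equation}
and
\begin{equation}\label{v-t}
\eps v_t=(1+O(\eps))\,\gamma(q)\,d_t-\eps^3 .
\end{equation}

\begin{lemma}\label{l:res}
Suppose that, on an open set, $d(\cdot,t)$ is Lipschitz with $|\nabla d|\le1$ and $\Delta d\ge-h$, where $h$ is bounded and continuous. Then, on this set and in the sense of distributions in $x$,
\begin{align}
\calN_\eps v&\ge\calL p-h\gamma(q)+f-o(1)&&\text{if }|\nabla d|=1\text{ a.e.},\label{res-in}\\
\calN_\eps v&\ge C\mu-\|f\|_\infty-o(1)&&\text{if }|d|\ge\eta\text{ for a fixed }\eta>0.\label{res-out}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{corr}, $q'+\eps p_z=(1+O(\eps))q'$ is positive. The chain rule, applied to mollifications of $d$, therefore gives
\[
\eps\Delta v\ge\big(\tfrac1\eps q''+p_{zz}\big)|\nabla d|^2-hq'-O(\eps).
\]
Moreover, $W'(v)/\eps=q''/\eps+W''(q)p+o(1)$. Hence
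\[
\calN_\eps v\ge(|\nabla d|^2-1)\big(\tfrac1\eps q''+p_{zz}\big)+\calL p-hq'+f-o(1),
\]
which proves \eqref{res-in}. Where $|d|\ge\eta$, the quantities $q'$, $q''$, $p_{zz}$ and $p+C$ are exponentially small, and \eqref{res-out} follows.
\end{proof}

The first estimate says that the phase $\calP$ advances at least at the expected speed. It applies in both regimes.

\begin{proposition}[Advancing fronts]\label{prop:adv}
Let $Z=\overline B\times[t_1,t_2]\subset\T\times(0,T)$, and let $d$ be smooth near $Z$. Let $V<V'$, $h$ and $f_0$ be constants such that
\[
|\nabla d|=1,\qquad d_t\le V,\qquad\Delta d\ge-h,\qquad f\ge f_0\qquad\text{in }Z .
\]
Suppose that some $b\in C([-1,1])$ satisfies, for all small $\eps$,
\begin{equation}\label{adv-b}
\int_{-1}^1b\dd u<2f_0-\sigma h,\qquad\beta_\eps(b)\ge V'\gamma\quad\text{in }(-1,1).
\end{equation}
If $\{d\ge0\}\cap\partial_pZ\subset\calP$, then $\{d\ge0\}\cap\operatorname{int}Z\subset\calP$.
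\end{proposition}

\begin{proof}
By compactness there are $\eta>0$ and $C'$ such that $u_\eps\ge1-C'\eps$ on $\partial_pZ\cap\{d\ge-3\eta\}$. For small $\theta>0$ the function $b+h\gamma-f_0+\theta$ has negative integral. Let $p$ be a corrector for it, with constant $C>\max\{C',C_1\}$. Define $v$ by \eqref{ansatz}, with $d+2\eta$ in place of $d$.

By \eqref{v-values} and Lemma~\ref{l:bound}, $v<u_\eps$ on $\partial_pZ$. By \eqref{res-in}, $\calN_\eps v\ge b(q)$ for small $\eps$. Hence \eqref{v-t} gives
\[
\eps v_t<V'\gamma(q)\le\beta_\eps(b(q))\le\beta_\eps(\calN_\eps v).
\]
So $v<u_\eps$ in $Z$, and $Z\cap\{d\ge-\eta\}$ is filled by \eqref{v-values}.
\end{proof}

In the next two proofs, $\zeta=\zeta_\eta$ is a smooth odd function with $0\le\zeta'\le1$, such that $\zeta(s)=s$ for $|s|\le\eta/2$ and $\zeta$ is constant on $[\eta,\infty)$.

\begin{proposition}[No nucleation]\label{prop:ball}
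Assume {\rm(K)}. For every $\eta\in(0,\frac18)$ there is $\tau>0$ with the following property. If $\overline B_{3\eta}(x_0)\subset\calP(s)$, then $\overline B_\eta(x_0)\times[s,s']$ is filled whenever $s\le s'\le s+\tau$ and $s'<T$.
\end{proposition}

\begin{proof}
Set $h=n/\eta$ and $y=-2\|f\|_\infty/\sigma-h$. Choose $\Lambda>0$ with $1-\Lambda<\Phi(y)$, and put $\tau=\eta/(2\Lambda)$. The function
\[
d=\zeta\big(2\eta-|x-x_0|-\Lambda(t-s)\big)
\]
is smooth on $\T\times[s,s']$. Let $b$ be given by Lemma~\ref{l:Phi}(2) for the speed $1-\Lambda$. Define $v$ by \eqref{ansatz}, using a corrector for $b+h\gamma+\|f\|_\infty+\theta$ with $\theta>0$ small and $C$ large.

Outside $B_{3\eta}(x_0)$ we have $d\le-\eta/2$, so $v<u_\eps$ at time $s$ by \eqref{v-values}. On $\{|d|<\eta/2\}$ we have $|\nabla d|=1$, $\Delta d\ge-h$ and $d_t=-\Lambda$. There, as before,
\[
\eps v_t<(1-\Lambda)\gamma(q)\le\beta(b(q))\le\beta(\calN_\eps v).
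\]
On $\{|d|>\eta/4\}$ we have $v_t<0<\calN_\eps v$ by \eqref{v-t} and \eqref{res-out}. Thus $v<u_\eps$ on $\T\times[s,s']$. Since $d\ge\eta/2$ on $\overline B_\eta(x_0)\times[s,s']$, this set is filled.
\end{proof}

The last estimate shows that a strictly stable set is never crossed, however fast the phase field moves. No smoothness of the set is required.

\begin{proposition}[Pinning]\label{prop:pin}
Assume {\rm(R)}, and let $0\le s<t<T$. Let $K\subset\calP(s)$ be closed with $H_K\le g$, where $g\in C(\T)$ and $g<F+\kappa_-$ on $\T\times[s,t]$. Then $K\subset\calP(t)$.
\end{proposition}

\begin{proof}
We may assume $K\neq\emptyset$. By compactness there are $t'\in(t,T)$, a finite $r\in[0,r_-]$, a number $\theta>0$ and a smooth function $h>g$ such that
\[
\tfrac\sigma2h+2\theta\le f+r\qquad\text{on }\T\times[s,t'] .
\]
Let $\varrho=\dist(\cdot,K)$. Choose $\eta$ so small that Lemma~\ref{l:dist} applies and $\{\varrho\le3\eta\}\subset\calP(s)$, and put $d=\zeta(2\eta-\varrho)$. This function is constant on $\{\varrho\le\eta\}$ and on $\{\varrho\ge3\eta\}$, and $\Delta d$ is bounded below on $\T$. On $\{|d|<\eta/2\}$ we have $|\nabla d|=1$ a.e.\ and $\Delta d\ge-h$.

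Write $h=(1-\lambda)h_0+\lambda h_1$ with constants $h_0<\min h$ and $h_1>\max h$. For $i=0,1$ the function $h_i(\gamma-\frac\sigma2)-\theta$ has integral $-2\theta$. Let $p_0,p_1$ be correctors for these two functions, with the same large constant $C$, and define $v$ by \eqref{ansatz}. On $\{|d|<\eta/2\}$, estimate \eqref{res-in} gives
\[
\calN_\eps v\ge h\big(\gamma(q)-\tfrac\sigma2\big)-\theta-h\gamma(q)+f-o(1)\ge-r+\theta-o(1).
\]
On $\{|d|>\eta/4\}$ the same lower bound follows from \eqref{res-out}. Hence, for small $\eps$, we have $\calN_\eps v\ge-r+\theta/2$ in the sense of distributions on $\T$, at every time in $[s,t']$. Moreover, $v<u_\eps$ at time $s$ by \eqref{v-values}.

Now fix $\eps$ and let $\tilde v$ be a mollification of $v$ in $x$. If the mollification is fine enough, then $\tilde v<u_\eps$ at time $s$ and $\calN_\eps\tilde v\ge-r$ pointwise. Therefore
\[
\eps\tilde v_t=-\eps^3<0\le\beta_\eps(\calN_\eps\tilde v).
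\]
We apply \eqref{contact} and let $\tilde v\to v$. It follows that $v\le u_\eps$ on $\T\times[s,t']$, so $\{\varrho\le\eta\}\times[s,t']$ is filled.
\end{proof}

\section{\bf Existence of phase-field solutions}\label{s:4}

The mobility may be degenerate and need not be Lipschitz continuous, so we check that \eqref{eq} can be solved. The gradient bound below is obtained by the method of Ishii and Lions \cite{IL}.

\begin{theorem}\label{thm:exist}
For all small $\eps$, equation \eqref{eq} has a viscosity solution $u_\eps\in C(Q)$ with $u_\eps(\cdot,0)=u_\eps^0$.
\end{theorem}

\begin{proof}
Fix $\eps$. The proof of Lemma~\ref{l:bound} involves only the values of $W$ near $\pm1$. We may therefore modify $W'$ outside $[-2,2]$ and assume that it is bounded and Lipschitz. Approximate $\beta_\eps$ locally uniformly by Lipschitz mobilities $\beta^k$, and $f$ uniformly by Lipschitz functions $f^k$. By (A3) the approximate problems have bounded solutions $u^k$, which we lift to $\R^n$. Let $N$ be a common bound for $|W'|/\eps+|f^k|$.

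Let $\omega(s)=L(2s-s^2/\sqrt n)$ for $0\le s\le\sqrt n$, extended as a constant, where $L$ exceeds the Lipschitz constant of $u_\eps^0$. Suppose that, for some $\theta>0$, the function
\[
u^k(x,t)-u^k(y,t)-\omega(|x-y|)-\theta/(T-t)
\]
has a positive maximum. By periodicity, it is attained at a point with $t>0$ and $0<|x-y|\le\sqrt n/2$. Let $\nu=(x-y)/|x-y|$. We apply the parabolic form of (A2), and test the matrix inequality with $(\nu,-\nu)$ and with $(\xi,\xi)$ for $\xi\perp\nu$. This gives matrices $X,Y$ with $\tr(X-Y)\le1-8L/\sqrt n$ and
\[
0<\frac{\eps\theta}{(T-t)^2}\le\beta^k(\eps\tr X+N)-\beta^k(\eps\tr Y-N).
\]
This is impossible if $L$ is large, independently of $k$. Hence the $u^k$ are $2L$-Lipschitz in $x$.

Given $(x_0,t_0)$ and $\rho>0$, the functions
\[
u^k(x_0,t_0)\pm\big(2L\rho+2L|x-x_0|^2/\rho+C_\rho(t-t_0)\big)
\]
are strict upper and lower barriers for $t\ge t_0$, with $C_\rho$ independent of $k$. So the $u^k$ are equicontinuous in time as well. A subsequence converges locally uniformly, and the limit is a solution by (A3).
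\end{proof}

\section{\bf Solutions to the sharp-interface problems}\label{s:5}

\subsection{The notions of solution}
An evolution is described by two disjoint sets $P,M\subset Q$, the two phases. What remains of $Q$ is the interface. We say that $(P,M)$ \emph{starts from} $E$ if $P(0)=E$ and $M(0)=\T\setminus\overline E$.

For the kinetic relation we use a set-theoretic formulation of the type found in \cite{Ilm2,BS,Giga}.

\begin{definition}\label{def:kin}
A pair $(P,M)$ of disjoint relatively open subsets of $Q$ is a \emph{kinetic flow} for $V=\Phi(F-H)$ if the following hold at every $(x,t)\in Q$ with $t>0$.
\begin{itemize}
\item[(K1)] If $x\notin P(t)$, then $\dist(x,P(s)^c)\to0$ as $s\uparrow t$. The same holds for $M$.
\item[(K2)] Let $\varphi$ be smooth with $\varphi(x,t)=0$ and $\nabla\varphi(x,t)\ne0$. If $(x,t)\notin P$ and $\{\varphi>0\}\subset P$ near $(x,t)$, then $V_\varphi\ge\Phi(F-H_\varphi)$ at $(x,t)$. If $(x,t)\notin M$ and $\{\varphi<0\}\subset M$ near $(x,t)$, then $V_\varphi\le\Phi(F-H_\varphi)$ at $(x,t)$.
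\end{itemize}
\end{definition}

In regime (R) the formal limit law is $-\kappa_-\le F-H\le\kappa_+$, with motion only where a threshold is reached. This law does not determine the jumps. We supplement it by a delay condition.

\begin{definition}\label{def:qs}
A pair $(P,M)$ of disjoint subsets of $Q$ with open time slices is a \emph{quasistatic flow} with thresholds $\kappa_\pm$ if it has the following properties.
\begin{itemize}
\item[(S)] \emph{Local stability}. For every $t\in(0,T)$,
\[
H_{M(t)^c}\le F(\cdot,t)+\kappa_-\qquad\text{and}\qquad H_{P(t)^c}\le\kappa_+-F(\cdot,t).
\]
\item[(D)] \emph{Delay}. Let $0\le s<t<T$, $g\in C(\T)$, and let $K$ be closed with $H_K\le g$. Then
\[
\begin{aligned}
K\subset P(s),\quad g<F+\kappa_-\ \text{ on }\T\times[s,t]\quad&\Longrightarrow\quad K\subset P(t),\\
K\subset M(s),\quad g<\kappa_+-F\ \text{ on }\T\times[s,t]\quad&\Longrightarrow\quad K\subset M(t).
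\end{aligned}
\]
\end{itemize}
\end{definition}

This notion is invariant under increasing changes of the time variable. If $\kappa_-=\infty$, then (D), applied to small closed balls, shows that $P(s)\subset P(t)$ for $s<t$.

From now on, \emph{flow} means a kinetic flow with $\Phi$ from \eqref{def-Phi} in regime (K), and a quasistatic flow in regime (R). We can now state our \textbf{main result}.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{ass:W}, \ref{ass:beta} and \ref{ass:data}, let $u_\eps$ be viscosity solutions of \eqref{eq} with initial data $u_\eps^0$. Then the pair $(\calP,\calM)$ from \eqref{def-P} is a flow starting from $E$. Moreover, $u_\eps=1+O(\eps)$ on compact subsets of $\calP\cap\{t>0\}$, and $u_\eps=-1+O(\eps)$ on compact subsets of $\calM\cap\{t>0\}$.
\end{theorem}

Together with Theorem~\ref{thm:exist}, this gives the existence of flows for all data.

\subsection{Properties of the flows}
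We say that $(E,f)$ is \emph{stable} if
\begin{equation}\label{stable}
H_{\overline E}\le F(\cdot,0)+\kappa_- .
\end{equation}
This one-sided condition is needed only in regime (R), and it is void in the irreversible case.

\begin{proposition}[Comparison]\label{prop:comp}
Let $(P,M)$ and $(P',M')$ be flows for the same $\Phi$, respectively the same $\kappa_\pm$. Let their loads be $F$ and $F'$, and let them start from $E$ and $E'$. Suppose that
\[
\overline E\subset E'\qquad\text{and}\qquad F<F'\quad\text{on }\T\times[0,T].
\]
In regime {\rm(R)}, suppose also \eqref{stable}. Then $M^c\subset P'$.

In regime {\rm(K)} the conclusion also holds for $F=F'$, provided that
\begin{equation}\label{lip}
F\text{ is constant,}\quad\text{or }\Phi\text{ is Lipschitz and }F\text{ is Lipschitz in }x\text{ uniformly in }t .
\end{equation}
\end{proposition}

Let $I$ be an open interval. A family of data $(E^a,f^a)_{a\in I}$ is \emph{strictly increasing} if $\overline{E^a}\subset E^{a'}$ and $f^a<f^{a'}$ on $\T\times[0,T]$ whenever $a<a'$. The basic example is $E^a=\{d_E>-a\}$, $f^a=f+a$. In regime (K), under \eqref{lip}, we also allow $f^a$ to be independent of $a$.

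\begin{theorem}[Uniqueness and convergence]\label{thm:generic}
Let $(E^a,f^a)_{a\in I}$ be strictly increasing, with all data stable in regime {\rm(R)}. Then there are disjoint sets $P_*^a,M_*^a\subset Q$, open in $\{t>0\}$, with the following properties.
\begin{enumerate}
\item They depend only on the family $(E^{a'},F^{a'})_{a'\in I}$ and on $\Phi$, respectively $\kappa_\pm$.
\item Every flow $(P,M)$ with data $(E^a,f^a)$ satisfies $P_*^a\subset P$ and $M_*^a\subset M$.
\item The sets $\Gamma^a=Q\setminus(P_*^a\cup M_*^a)$ are pairwise disjoint.
\end{enumerate}
In particular, $\Gamma^a$ is a null set for all but countably many $a$. For these $a$ the flow is unique up to null sets, and all phase fields with data $(E^a,f^a)$ as in Theorem~\ref{thm:main} satisfy
\[
u_\eps\to2\chi_{P_*^a}-1\qquad\text{a.e.\ and in }L^1(Q).
\]
Likewise, for each fixed $t\in(0,T)$, convergence holds in $L^1(\T)$ for all but countably many $a$.
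\end{theorem}

\begin{remark}
In regime (K), under \eqref{lip}, let $\Psi$ be a continuous function such that $(\{\Psi>c\},\{\Psi<c\})$ is a kinetic flow for every $c$, and let $E=\{\Psi(\cdot,0)>0\}$. The viscosity solutions of the level-set equation \cite{IS,Giga} are of this kind. The proof of Proposition~\ref{prop:comp} uses the initial data only through $M(0)^c\subset P'(0)$, so it gives $\{\Psi>0\}\subset\calP$ and $\{\Psi<0\}\subset\calM$. This is the form of the convergence statement in \cite{ESS,BSS}.
\end{remark}

Under monotone loading, the quasistatic flow solves an obstacle problem at each time. This is the analogue for sets of the obstacle solutions of \cite{FKP}.

\begin{corollary}[Monotone loads]\label{cor:obst}
In the setting of Theorem~\ref{thm:generic}, regime {\rm(R)}, let each $f^a$ be nondecreasing in time. For $t>0$ there is a smallest open set $U^a(t)\supset E^a$ whose complement has curvature at most $\kappa_+-F^a(\cdot,t)$. It satisfies
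\[
P_*^a(t)\subset U^a(t)\subset M_*^a(t)^c .
\]
\end{corollary}

The same limit is reached if the viscosity is removed after the sharp-interface limit.

\begin{corollary}[Vanishing viscosity for sharp interfaces]\label{cor:comm}
In the setting of Theorem~\ref{thm:generic}, regime {\rm(R)}, let $\beta$ be a mobility with zero set $\{w\in\R:-r_-\le w\le r_+\}$, and define $\Phi$ by \eqref{def-Phi}. Let $\delta_k\downarrow0$, and let $(P_k,M_k)$ be kinetic flows for $\delta_kV=\Phi(F^a-H)$ starting from $E^a$. Then every compact subset of $P_*^a\cap\{t>0\}$ lies in $P_k$ for large $k$. The same holds for $M_*^a$ and $M_k$.
\end{corollary}

\begin{example}
Assume (R), let $F=F(t)$, and let $E=B_R$ with $R<\frac12$. Put $H_0=(n-1)/R$. As long as $-\kappa_-<F-H_0<\kappa_+$, the ball does not move. To see this, apply (D) to slightly smaller closed balls and to the complements of slightly larger open balls.

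Suppose next that $F-H_0>-\kappa_-$ on $[0,t]$ and $F(t)-H_0>\kappa_+$. Then $B_R\subset P(t)$ by (D). If $P(t)\ne\T$, we lift to $\R^n$ and enlarge the ball until it touches $P(t)^c$, which contradicts (S). So the ball jumps to the whole torus when $F$ exceeds $\kappa_++H_0$. By contrast, it ceases to be globally stable at the latest when $F$ reaches $\kappa_+$.

Finally, let $F\equiv\kappa_++H_0$. By the same arguments, a larger initial ball fills $\T$ at once, while a smaller one never grows beyond $B_R$. A diagonal argument gives two families of data satisfying Assumption~\ref{ass:data} with $E=B_R$ whose phase fields have different limits. Thus the exceptional values in Theorem~\ref{thm:generic} cannot be dispensed with.
\end{example}

\section{\bf Proofs}\label{s:6}

We begin with the \underline{\textbf{proof of Theorem~\ref{thm:main}}}. The estimates on compact sets follow from \eqref{def-P} and Lemma~\ref{l:bound}. By Remark~\ref{rmk:refl} and Lemma~\ref{l:Phi}(3), it suffices to verify the conditions on $\calP$.

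\medskip
\paragraph{\bf Step 1: openness and (K1).}
Assume (K). Proposition~\ref{prop:ball} with $s=0$ shows that $\calP$ is relatively open also at the points of $E\times\{0\}$. If (K1) failed at $(x,t)$, there would be $\eta\in(0,\frac18)$ and $s_k\uparrow t$ with $\overline B_{3\eta}(x)\subset\calP(s_k)$. By Proposition~\ref{prop:ball}, $(x,t)$ would have a filled neighborhood, contrary to $x\notin\calP(t)$.

\medskip
\paragraph{\bf Step 2: the kinetic relation (K2).}
Assume (K). Let $\varphi$ be a test function for $\calP$ at $(x_0,t_0)\notin\calP$, and suppose that $V_\varphi<\Phi(F-H_\varphi)$ there. After subtracting $|x-x_0|^4+|t-t_0|^2$ from $\varphi$, we may assume that
\[
\{\varphi\ge0\}\setminus\{(x_0,t_0)\}\subset\calP\qquad\text{near }(x_0,t_0).
\]
Let $d(\cdot,t)$ be the local signed distance from $\{\varphi(\cdot,t)=0\}$, with the sign of $\varphi$. It is smooth near $(x_0,t_0)$, and at that point $d_t=V_\varphi$ and $\Delta d=-H_\varphi$.

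By continuity of $\Phi$, we can choose constants $V'>V>V_\varphi$, $h>H_\varphi$ and $f_0<f(x_0,t_0)$ with $V'<\Phi(2f_0/\sigma-h)$. Lemma~\ref{l:Phi}(2) provides $b$ satisfying \eqref{adv-b}. Proposition~\ref{prop:adv}, on a small cylinder centered at $(x_0,t_0)$, gives $(x_0,t_0)\in\calP$. This is a contradiction.

\medskip
\paragraph{\bf Step 3: local stability (S).}
Assume (R), and suppose that the bound on $H_{\calP(t_0)^c}$ fails for some $t_0>0$. Then there are $x_0\notin\calP(t_0)$ and a smooth $\varphi=\varphi(x)$ with $\varphi(x_0)=0$ and $\nabla\varphi(x_0)\ne0$, such that $\{\varphi>0\}\subset\calP(t_0)$ near $x_0$ and
\[
H_\varphi(x_0)<F(x_0,t_0)-\kappa_+ .
\]
Subtract $|x-x_0|^4$ from $\varphi$, and let $d_0$ be the associated local signed distance. Choose constants $h>H_\varphi(x_0)$, $f_0<f(x_0,t_0)$ and $b>r_+$ with $2b<2f_0-\sigma h$. For a small ball $B$ centered at $x_0$, we have $\Delta d_0\ge-h$ and $f(\cdot,t_0)>f_0$ on $\overline B$, and
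\[
\big(\{d_0\ge0\}\cap\overline B\big)\setminus\{x_0\}\subset\calP(t_0).
\]
Hence, for small $\eta>0$, the compact set
\[
S=\big(\{d_0\ge-\eta\}\cap\partial B\big)\cup\big(\{d_0\ge\eta\}\cap\overline B\big)
\]
lies in $\calP(t_0)$. Choose $\tau>0$ so small that $S\times[t_0-\tau,t_0+\tau]\subset\calP$ and that $f\ge f_0$ on $Z=\overline B\times[t_0-\tau,t_0+\tau]\subset\T\times(0,T)$.

Let $d=d_0+\eta(t-t_0)/\tau$. Then $\{d\ge0\}\cap\partial_pZ\subset\calP$. Since $\beta_\eps(b)\to\infty$, condition \eqref{adv-b} holds with $V'=\eta/\tau+1$. Proposition~\ref{prop:adv} gives $(x_0,t_0)\in\calP$, a contradiction.

\medskip
\paragraph{\bf Step 4: the delay condition (D).}
This is Proposition~\ref{prop:pin}. \qed

\medskip
We turn to the \underline{\textbf{proof of Proposition~\ref{prop:comp}}}.

\medskip
\paragraph{\bf Step 1: quasistatic flows.}
Choose $\tau>0$ such that $F(\cdot,t_1)<F'(\cdot,t_2)$ whenever $|t_1-t_2|\le\tau$. The inclusion $M(s)^c\subset P'(s)$ holds for $s=0$. We assume it at some time $s$ and prove it at every $t\in(s,s+\tau]$ with $t<T$.

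The set $M(s)^c$ has curvature at most $F(\cdot,s)+\kappa_-$, by (S) if $s>0$ and by \eqref{stable} if $s=0$. If $\kappa_-<\infty$, this bound is smaller than $F'+\kappa_-$ on $\T\times[s,t]$. Condition (D) for $P'$ then yields
\[
M(s)^c\subset P'(t).
\]
If $\kappa_-=\infty$, the same inclusion follows from $P'(s)\subset P'(t)$.

In other words, the closed set $K=P'(t)^c$ is contained in $M(s)$. By (S) it has curvature at most $\kappa_+-F'(\cdot,t)$, which is smaller than $\kappa_+-F$ on $\T\times[s,t]$. Condition (D) for $M$ gives $K\subset M(t)$, that is, $M(t)^c\subset P'(t)$.

\medskip
\paragraph{\bf Step 2: kinetic flows.}
This is an avoidance argument in the spirit of \cite{Ilm2}. Let $K=M^c$ and $K'=(P')^c$, and set $\ell(t)=\dist(K(t),K'(t))\in[0,\infty]$. The function $\ell$ is lower semicontinuous, $\ell(0)>0$, and $\limsup_{s\uparrow t}\ell(s)\le\ell(t)$ by (K1). Let $\rho(t)=\rho_0e^{-\Lambda t}$, where $0<\rho_0<\min\{\ell(0),\frac18\}$ and $\Lambda>0$ will be chosen below. We claim that $\ell>\rho$ on $[0,T)$.

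Otherwise, let $t_0>0$ be the first time with $\ell(t_0)\le\rho(t_0)$. Then $\ell(t)-\rho(t)\to0$ as $t\uparrow t_0$. Fix $\theta>0$ so small that
\[
\min_{0\le t<t_0}\Big(\ell(t)-\rho(t)+\frac\theta{t_0-t}\Big)<\min\{\rho(t_0),\,\ell(0)-\rho_0\}.
\]
For $j\in\mathbb N$, minimize
\[
\Theta(x,t,y,s)=|x-y|-\rho(t)+\frac\theta{t_0-t}+\frac j2(t-s)^2
\]
over $(x,t)\in K$ and $(y,s)\in K'$ with $t<t_0$ and $s\le t_0$. Along a subsequence, the minimizers converge as $j\to\infty$ to a point with $t=s\in(0,t_0)$ and $\rho(t)<|x-y|<2\rho(t)$. For large $j$ the minimizer therefore satisfies $t,s\in(0,t_0)$ and $0<|x-y|<2\rho(t)$, and $\Theta$ is smooth near it.

We apply (A2) in the space-time variables to the functions $\chi_K-1$ and $\chi_{K'}-1$. Let $X$ and $Y$ be the spatial blocks of the resulting matrices. Since $D^2\Theta$ annihilates the vectors $(\xi,0,\xi,0)$, we have $X+Y\le0$. Let $\nu=(x-y)/|x-y|$, and let $\tr_\nu$ denote the trace on $\nu^\perp$.

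A test function touching $\chi_K-1$ from above at a point of $K$ is nonnegative on $K$ near that point, and likewise for $K'$. The inequalities in (K2) pass to closures of jets with nonzero spatial gradient. Hence
\[
\Theta_t\le\Phi\big(F(x,t)+\tr_\nu X\big),\qquad-\Theta_s\ge\Phi\big(F'(y,s)-\tr_\nu Y\big).
\]
With $m=\tr_\nu X\le-\tr_\nu Y$ we obtain
\begin{equation}\label{final}
\Lambda\rho(t)\le\Theta_t+\Theta_s\le\Phi\big(F(x,t)+m\big)-\Phi\big(F'(y,s)+m\big).
\end{equation}
If $F<F'$, take $\Lambda=1$ and $\rho_0$ so small that $F(x,t)\le F'(y,s)$ whenever $|x-y|\le2\rho_0$ and $|t-s|\le\rho_0$. The right-hand side of \eqref{final} is then nonpositive for large $j$. If $F=F'$ is constant, it vanishes. In the remaining case of \eqref{lip}, it is at most $2L\rho(t)$ plus a term that vanishes as $j\to\infty$, where $L$ is the product of the two Lipschitz constants; we then take $\Lambda=2L+1$. In each case \eqref{final} is contradicted. \qed

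\medskip
Next we give the \underline{\textbf{proof of Theorem~\ref{thm:generic}}}. For each $a$, choose a flow $(P^a,M^a)$ by means of Theorems \ref{thm:exist} and \ref{thm:main}. Set
\[
P_*^a=\bigcup_{a'<a}P^{a'},\qquad M_*^a=\bigcup_{a'>a}M^{a'} .
\]
These sets are open in $\{t>0\}$. Let $(P,M)$ be any flow with data $(E^a,f^a)$. For $a_1<a<a_2$, Proposition~\ref{prop:comp} gives
\[
P^{a_1}\subset(M^{a_1})^c\subset P,\qquad M^{a_2}\subset(P^{a_2})^c\subset M .
\]
This proves (2), and shows that $P_*^a$ and $M_*^a$ are disjoint. It also shows that the two unions do not depend on the chosen flows, which is (1). If $a<a_1<a_2<a'$, then
\[
\Gamma^a\subset(M^{a_1})^c\subset P^{a_2}\subset P_*^{a'},
\]
and (3) follows. Only countably many of the disjoint Borel sets $\Gamma^a$ have positive measure, and the same is true of their slices at a fixed time. The convergence statements follow from (2), applied to $(\calP,\calM)$, together with Lemma~\ref{l:bound} and dominated convergence. \qed

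\medskip
For the \underline{\textbf{proof of Corollary~\ref{cor:obst}}}, let $g=\kappa_+-F^a(\cdot,t)$. Let $K$ be the closure of the union of all closed subsets of $\T\setminus E^a$ with curvature at most $g$. We check that $H_K\le g$.

Let $\varphi$ be a test function at $x\in K$. Then $\tilde\varphi=\varphi+|\cdot-x|^4$ has a strict minimum at $x$ over $K\cap\overline B$, for a small ball $B$ centered at $x$. Choose members $K_k$ of the family with $\dist(x,K_k)\to0$. The minimum points $x_k$ of $\tilde\varphi$ over $K_k\cap\overline B$ converge to $x$, and they satisfy $H_{\tilde\varphi}(x_k)\le g(x_k)$. Hence $H_\varphi(x)\le g(x)$. Thus $U^a(t)=K^c$ exists.

Let $a_1<a<a_2$. By \eqref{stable}, the monotonicity of the load and (D), we have $\overline{E^a}\subset P^{a_2}(t)$. By (S), the complement of $P^{a_2}(t)$ has curvature at most $g$. Therefore $U^a(t)\subset P^{a_2}(t)\subset M^{a_2}(t)^c$. On the other hand, $K\subset M^{a_1}(0)$ and $g<\kappa_+-F^{a_1}$ on $\T\times[0,t]$. So (D) gives $K\subset M^{a_1}(t)$, whence $P^{a_1}(t)\subset U^a(t)$. Since $a_1$ and $a_2$ are arbitrary, the claim follows. \qed

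\medskip
We conclude with the \underline{\textbf{proof of Corollary~\ref{cor:comm}}}. Let $S\subset P_*^a\cap\{t>0\}$ be compact. Then $S\subset P_*^{a_1}$ for some $a_1<a$. Let $u_{\eps,k}$ solve \eqref{eq} with mobility $\beta/\delta_k$, load $f^{a_1}$ and initial datum $q(d_{E^{a_1}}/\eps)$. By \eqref{def-Phi}, this mobility has the kinetic function $\Phi/\delta_k$.

For fixed $k$, Theorem~\ref{thm:main} and Proposition~\ref{prop:comp} in regime (K) show that $u_{\eps,k}\to-1$ uniformly on the compact set $S\setminus P_k$. Choose $\eps_k\downarrow0$ with $u_{\eps_k,k}<0$ on this set. The sequence $u_{\eps_k,k}$ falls under regime (R). By Theorems \ref{thm:main} and \ref{thm:generic}, it tends to $1$ uniformly on $S$. Hence $S\setminus P_k$ is empty for large $k$. The argument for $M_*^a$ is the same, with $a_2>a$ in place of $a_1$. \qed

\appendix
\section{Some facts on viscosity solutions}

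We use the terminology of \cite{CIL}.

\begin{itemize}
\item[(A1)] Let $u$ be a viscosity supersolution of \eqref{eq}, and let $v$ be $C^2$ in $x$ and $C^1$ in $t$. Suppose that $v=u$ at $(x_0,t_0)$ with $t_0>0$, and that $v\le u$ near this point for $t\le t_0$. Then $\eps v_t\ge\beta_\eps(\calN_\eps v)$ at $(x_0,t_0)$. This reduces to the definition by subtracting $|x-x_0|^4+|t-t_0|^2+\theta/(t_0-t)$ from $v$ and letting $\theta\downarrow0$.

\item[(A2)] \emph{Theorem on sums} \cite[Thm.~3.2]{CIL}. Let $w_1,w_2$ be upper semicontinuous and let $\Theta$ be of class $C^2$. Suppose that $w_1(z_1)+w_2(z_2)-\Theta(z_1,z_2)$ has a local maximum at $(z_1,z_2)$. Then for every $\lambda>0$ there are symmetric matrices $X_1,X_2$ with
\[
(D_{z_i}\Theta,X_i)\in\overline J{}^{2,+}w_i(z_i),\qquad
\begin{pmatrix}X_1&0\\0&X_2\end{pmatrix}\le D^2\Theta+\lambda(D^2\Theta)^2 .
\]
The parabolic form \cite[Thm.~8.3]{CIL} applies when $w_1,w_2$ depend on a common time variable and are subsolutions of continuous parabolic equations. It gives the same inequality in the space variables, with time derivatives whose sum is $\Theta_t$.

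\item[(A3)] If the mobility, $W'$, $f$ and the initial datum are Lipschitz continuous and $W'$ is bounded, then \eqref{eq} has a unique bounded continuous viscosity solution, by comparison and Perron's method. Viscosity solutions are stable under locally uniform convergence of the solutions and of the equations. See \cite[Secs.~4, 6, 8]{CIL}.

\item[(A4)] Let $\varrho$ be locally semiconcave and let $h$ be continuous. If $\Delta\phi(x)\le h(x)$ whenever a smooth $\phi$ touches $\varrho$ from below at $x$, then $\Delta\varrho\le h$ in the sense of distributions. Indeed, the singular part of $D^2\varrho$ is nonpositive, and Alexandrov's theorem controls the absolutely continuous part.
\end{itemize}

\begin{thebibliography}{99}
\small

\bibitem{AE} G.~Akagi and M.~Efendiev, Allen--Cahn equation with strong irreversibility, \emph{European J. Appl. Math.} 30 (2019).

\bibitem{AKN} G.~Akagi, C.~Kuehn and K.-I.~Nakamura, Traveling wave dynamics for Allen--Cahn equations with strong irreversibility, \emph{Trans. Amer. Math. Soc.} 375 (2022).

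\bibitem{BSS} G.~Barles, H.~M.~Soner and P.~E.~Souganidis, Front propagation and phase field theory, \emph{SIAM J. Control Optim.} 31 (1993).

\bibitem{BS} G.~Barles and P.~E.~Souganidis, A new approach to front propagation problems: theory and applications, \emph{Arch. Rational Mech. Anal.} 141 (1998).

\bibitem{BFL} G.~Bonfanti, M.~Fr\'emond and F.~Luterotti, Global solution to a nonlinear system for irreversible phase changes, \emph{Adv. Math. Sci. Appl.} 10 (2000).

\bibitem{Chen} X.~Chen, Generation and propagation of interfaces for reaction-diffusion equations, \emph{J. Differential Equations} 96 (1992).

\bibitem{CV} P.~Colli and A.~Visintin, On a class of doubly nonlinear evolution equations, \emph{Comm. Partial Differential Equations} 15 (1990).

\bibitem{CDS} L.~Courte, P.~Dondl and U.~Stefanelli, Pinning of interfaces by localized dry friction, \emph{J. Differential Equations} 269 (2020).

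\bibitem{CIL} M.~G.~Crandall, H.~Ishii and P.-L.~Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992).

\bibitem{EM} M.~Efendiev and A.~Mielke, On the rate-independent limit of systems with dry friction and small viscosity, \emph{J. Convex Anal.} 13 (2006).

\bibitem{ESS} L.~C.~Evans, H.~M.~Soner and P.~E.~Souganidis, Phase transitions and generalized motion by mean curvature, \emph{Comm. Pure Appl. Math.} 45 (1992).

\bibitem{FKP} W.~M.~Feldman, I.~C.~Kim and N.~Po\v z\'ar, An obstacle approach to rate independent droplet motion, preprint (2024).

\bibitem{Giga} Y.~Giga, \emph{Surface Evolution Equations. A Level Set Approach}, Birkh\"auser, 2006.

\bibitem{Ilm1} T.~Ilmanen, Convergence of the Allen--Cahn equation to Brakke's motion by mean curvature, \emph{J. Differential Geom.} 38 (1993).

\bibitem{Ilm2} T.~Ilmanen, The level-set flow on a manifold, \emph{Proc. Sympos. Pure Math.} 54, Part 1 (1993).

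\bibitem{IL} H.~Ishii and P.-L.~Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990).

\bibitem{IS} H.~Ishii and P.~E.~Souganidis, Generalized motion of noncompact hypersurfaces with velocity having arbitrary growth on the curvature tensor, \emph{T\^ohoku Math. J.} 47 (1995).

\bibitem{MRS} A.~Mielke, R.~Rossi and G.~Savar\'e, Balanced Viscosity (BV) solutions to infinite-dimensional rate-independent systems, \emph{J. Eur. Math. Soc.} 18 (2016).

\bibitem{MRSt} A.~Mielke, T.~Roub\'\i\v cek and U.~Stefanelli, $\Gamma$-limits and relaxations for rate-independent evolutionary problems, \emph{Calc. Var. Partial Differential Equations} 31 (2008).

\bibitem{RS} R.~Rossi and G.~Savar\'e, A characterization of energetic and BV solutions to one-dimensional rate-independent systems, \emph{Discrete Contin. Dyn. Syst. Ser. S} 6 (2013).

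\bibitem{SSS} G.~Schimperna, A.~Segatti and U.~Stefanelli, Well-posedness and long-time behavior for a class of doubly nonlinear equations, \emph{Discrete Contin. Dyn. Syst.} 18 (2007).

\bibitem{Tho} M.~Thomas, Quasistatic damage evolution with spatial BV-regularization, \emph{Discrete Contin. Dyn. Syst. Ser. S} 6 (2013).

\bibitem{TSP} K.~T\r{u}ma, S.~Stupkiewicz and H.~Petryk, Rate-independent dissipation in phase-field modelling of displacive transformations, \emph{J. Mech. Phys. Solids} 114 (2018).

\end{thebibliography}

\end{document}
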